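\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\aff}{aff}
\newtheorem*{MTone}{Main Theorem 1}
\newtheorem*{MTtwo}{Main Theorem 2}
\newtheorem*{MTthree}{Main Theorem 3}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Non-Convexity in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Three numbers describe how far a set $X\subset\R^d$ is from being convex:\\
$\alpha(X)$ -- how many points of $X$ can be chosen so that no two see each other;\\
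$\beta(X)$ -- how many colors are needed so that points of the same color see each other;\\
$\gamma(X)$ -- how many convex sets are needed to make up $X$.

For closed planar sets, $\alpha$ controls $\gamma$. The case $\alpha=2$ is due to Valentine [1957], and the first general bound, an exponential one, to Breen and Kay [1976]. Perles and Shelah [1990] showed that a closed planar set with $\alpha\le m$ has at most $m^4$ holes, and deduced the polynomial bound $\gamma\le m^6$. Matou\v{s}ek and Valtr [1999] lowered it to $18m^3$. Without closedness, $\alpha=2$ still gives $\gamma\le6$ in the plane (Breen [1974], Nitzan [2009]).

The statement does not extend to all dimensions: there are closed sets in $\R^4$ with $\alpha=2$ and arbitrarily large $\gamma$ (Kojman, Perles and Shelah [1990]; see also Cibulka et al.\ [2017]). Decomposition theorems in $\R^d$, such as those of Buchman [1970] and Breen [1978], therefore restrict the position of the points of local non-convexity. Cibulka et al.\ bound the number of one-point holes in $\R^d$ by a tower function of $\beta$. They also point out that the planar method, which starts with a reduction to polygonal sets, breaks down in $\R^3$.

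We show that both halves of the theorem of Perles and Shelah survive in every dimension, with polynomial bounds and no side conditions, provided that the covering is allowed a small error. A compact set in $\R^d$ with $\alpha\le m$ has polynomially many holes, and in fact all its Betti numbers are polynomial in $m$. All but an $\eps$-fraction of its volume is covered by a number of convex subsets that is polynomial in $m$ and $1/\eps$. The whole set is covered by the $(1+\eps)$-dilates of boundedly many convex subsets. We also prove the $(p,q)$-theorem of Alon and Kleitman [1992] for closed sets with bounded $\alpha$. Alon and Kalai [1995] proved it for sets with bounded $\gamma$, a strictly smaller class when $d\ge4$.

Whether $\alpha$ bounds $\gamma$ for closed sets in $\R^3$ (asked by Cibulka et al.\ for starshaped sets) is not decided here. We do show that no such bound can be polynomial.

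\section{Definitions and Notations}
Points $x,y\in X$ \textbf{see} each other if $[x,y]\subset X$; in particular, each point sees itself. The \textbf{kernel} $\ker X$ is the convex set of points that see all of $X$. A \textbf{hole} of $X$ is a bounded component of $\R^d\setminus X$. Intersecting $X$ with a convex set does not increase $\alpha$.

For a compact convex set $K$, we write $\lambda K$ for its dilate by the factor $\lambda$ \emph{about its centroid}. A \textbf{box} is the image of $[-1,1]^d$ under an affine map, possibly singular. A $j$-\textbf{parallelotope} is an injective affine image of $[-1,1]^j$. We write $\vol_j$ for $j$-dimensional volume (counting measure if $j=0$) and $\vol=\vol_d$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line.

Let $X$ be compact and nonempty. Denote by $\rho(z)$ the distance from $z$ to $X$, and by $\near(z)$ the set of points of $X$ nearest to $z$. For $z\notin X$ and $p\in\near(z)$, the open half-space
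\[H(z,p)=\{x:\ip{z-p}{x-p}>0\}\]
is a \textbf{blind half-space} with \textbf{base} $p$. A segment from $p$ into $H(z,p)$ enters the open ball of radius $\rho(z)$ about $z$. Hence $p$ sees no point of $X\cap H(z,p)$.

Standard facts of discrete geometry that are used without a reference can be found in Matou\v{s}ek [2002].

\section{Results}
Below, $d\ge2$, $0<\eps<1$, and $X\subset\R^d$ is a nonempty compact set with $\alpha(X)\le m$.

\begin{MTone}
(i) There are $k\le Cm^{2d+2}$ boxes $B_i$ and a factor $\lambda\le Cm^{4d+7}$ such that
\[B_1\cup\dots\cup B_k\subset X\subset\lambda B_1\cup\dots\cup\lambda B_k.\]
(ii) There are at most $Cm^{6(d+1)^2}\eps^{-d}$ convex subsets of $X$ whose union has volume at least $(1-\eps)\vol X$.
\end{MTone}

It is obtained from the next three theorems.

\begin{TA}
The sum of the Betti numbers of $X$, over any field, is less than $(2m)^{2(d+1)^2}$. The same bound holds for the number of holes of $X$. No bound of smaller order than $m^d$ is possible.
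\end{TA}

Call a set \textbf{mixed} if it meets both $X$ and its complement.

\begin{TB}
Divide a $j$-parallelotope, $1\le j\le d$, into a grid of $N^j$ congruent closed cells. At most $Cm^{2d+6}N^{j-1}$ cells are mixed.
\end{TB}

\begin{TC}
There is $\eta=cm^{-(2d+1)}$ with the following property. For every finitely supported probability measure $\mu$ on $X$ there is a $j$-parallelotope $\Pi$, $0\le j\le d$, with
\[\mu(\Pi)\ge\eta\qquad\text{and}\qquad\vol_j(X\cap\Pi)\ge\eta\vol_j\Pi.\]
\end{TC}

The error in Main Theorem 1 is needed as soon as we leave the plane.

\begin{TD}
For each $n\ge1$ there is a compact set $Y\subset\R^3$ with $\alpha(Y)\le\beta(Y)\le3n$ and $\gamma(Y)\ge(3/2)^n$.
\end{TD}

With more pieces, the dilation factor can be brought arbitrarily close to $1$.

\begin{MTtwo}
There are at most $C(2d^2+2d)^m\eps^{-d}$ compact convex sets $K_i$ such that $\bigcup K_i\subset X\subset\bigcup(1+\eps)K_i$.
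\end{MTtwo}

\begin{MTthree}
Let $p\ge q\ge d+1$. Let $\mathcal F$ be a finite family of nonempty closed subsets of $\R^d$, each with $\alpha\le m$, such that among any $p$ members some $q$ have a common point. Then all members of $\mathcal F$ can be pierced by a number of points that depends only on $p$, $m$ and $d$.
\end{MTthree}

The table collects the bounds for a fixed dimension. The planar column comes from the earlier work quoted above. We do not claim that our exponents are optimal.

\begin{center}
\begin{tabular}{l|ccc}
 & $d=2$ & $d=3$ & $d\ge4$\\ \hline
holes & polynomial & polynomial & polynomial\\
cover up to volume $\eps\vol X$ & polynomial & polynomial & polynomial\\
exact cover & polynomial & at least exponential & no bound
\end{tabular}
\end{center}

\section{Proof of Theorem A}
We count the critical points of the distance function and then apply Morse theory. The link with visibility is the following inequality.

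\begin{lemma}\label{ineq}
If $p\in\near(z)$ sees $p'\in\near(z')$, then
\[\tfrac12\rho(z')^2\ge\tfrac12\rho(z)^2+\ip{z-p}{z'-z}.\]
\end{lemma}
\begin{proof}
Since $p$ sees $p'$, we have $\ip{z-p}{p-p'}\ge0$. Also
\[\tfrac12|z'-p'|^2\ge\ip{z-p}{z'-p'}-\tfrac12|z-p|^2.\]
Substitute $z'-p'=(z'-z)+(z-p)+(p-p')$ in the inner product.
\end{proof}

We use the theorem of Yao and Yao [1985], in the form given by Lehec [2009]: for an absolutely continuous probability measure on $\R^d$, there is a partition into $2^d$ closed convex cones of equal measure, with a common apex, such that every closed half-space containing the apex contains one of the cones.

\begin{lemma}\label{yao}
For a finite nonempty set $T\subset\R^d$ there are a point $o$ and $2^d$ subsets of $T$, each of size at least $|T|/2^d$, such that every closed half-space containing $o$ contains one of these subsets.
\end{lemma}
\begin{proof}
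Apply the theorem to the uniform measure on disjoint $\delta$-balls around the points of $T$. The apex $o_\delta$ lies in the convex hull of the balls. Let $T_l$ consist of the points whose ball meets the $l$-th cone, so that $|T_l|\ge|T|/2^d$. Along a suitable sequence $\delta\to0$, the sets $T_l$ are constant and $o_\delta\to o$. If a closed half-space $H$ contains $o$, then $H+o_\delta-o$ contains a cone, so some $T_l$ lies within $\delta+|o_\delta-o|$ of $H$. One index $l$ occurs infinitely often, and for it $T_l\subset H$.
\end{proof}

The use of this partition to obtain Ramsey statements with polynomial bounds, as in the next lemma, is due to Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir [2005].

\begin{lemma}\label{chain}
Let $z_1,\dots,z_N\in\R^d$ be distinct. For each $i$, let $H_{i,0},\dots,H_{i,d}$ cover $\R^d$, each being a closed half-space or all of $\R^d$. Call a set of indices an $a$-chain if $z_j\in H_{i,a}$ for all $i<j$ in the set. If no $a$-chain has more than $m$ elements, for $a=0,\dots,d$, then $N<(2m)^{2(d+1)^2}$.
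\end{lemma}
\begin{proof}
Put $b=(d+1)2^{d+1}\le2^{2d+1}$. Let $\ell_a(I)$ be the largest size of an $a$-chain in the index set $I$. We show by induction on $k$ that
\[|I|=b^k\quad\Longrightarrow\quad\prod_{a=0}^d\ell_a(I)\ge2^k.\]
This is clear for $k=0$. For $k\ge1$, split $I$ into its earlier half and its later half, and apply Lemma \ref{yao} to the points of the later half. For each $i$ in the earlier half, some $H_{i,a}$ contains $o$, and hence one of the $2^d$ subsets. There are $(d+1)2^d$ choices for $a$ and the subset. So we find an index $a$, a set $I'$ in the earlier half and a set $I''$ in the later half, both of size $b^{k-1}$, with $z_j\in H_{i,a}$ for all $i\in I'$, $j\in I''$. For this $a$,
\[\ell_a(I)\ge\ell_a(I')+\ell_a(I'')\ge2\sqrt{\ell_a(I')\ell_a(I'')}.\]
Every other index $a'$ satisfies $\ell_{a'}(I)\ge\sqrt{\ell_{a'}(I')\ell_{a'}(I'')}$. Multiplying completes the induction.

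Now take $k$ with $b^k\le N<b^{k+1}$. Then $2^k\le m^{d+1}$, and so $N<(2m^{d+1})^{2d+1}\le(2m)^{2(d+1)^2}$.
\end{proof}

\begin{lemma}\label{crit}
Let $\varphi$ be a differentiable, strictly convex function on $\R^d$. Fewer than $(2m)^{2(d+1)^2}$ points $z$ satisfy $z+\nabla\varphi(z)\in\conv\near(z)$.
\end{lemma}
\begin{proof}
Put $f=\frac12\rho^2+\varphi$. Take distinct such points $z_1,\dots,z_N$, numbered so that $f(z_1)\ge\dots\ge f(z_N)$. By Carath\'eodory's theorem there are $p_{i,0},\dots,p_{i,d}\in\near(z_i)$, not necessarily distinct, such that $0$ lies in the convex hull of the vectors
\[v_{i,a}=z_i+\nabla\varphi(z_i)-p_{i,a}\qquad(a=0,\dots,d).\]
Hence the sets $H_{i,a}=\{x:\ip{v_{i,a}}{x-z_i}\ge0\}$ cover $\R^d$ for each $i$. Let $i<j$ and $z_j\in H_{i,a}$. If $p_{i,a}$ saw $p_{j,a}$, then Lemma \ref{ineq} and the strict convexity of $\varphi$ would give
\[f(z_j)>f(z_i)+\ip{v_{i,a}}{z_j-z_i}\ge f(z_i),\]
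contrary to the numbering. So no two of the points $p_{i,a}$ along an $a$-chain see each other, and Lemma \ref{chain} applies.
\end{proof}

The next lemma is a form of the classical lemma behind Krasnosel'skii's theorem. The one after it is known (compare Kay and Guay [1970]).

\begin{lemma}\label{blind}
If $y\in X$, $x\in\R^d$ and $[x,y]\not\subset X$, then $x\in H(z,p)$ for some $z\in[x,y]\setminus X$ and $p\in\near(z)$. In particular, every point of $\R^d\setminus\ker X$ lies in a blind half-space.
\end{lemma}
\begin{proof}
Suppose not. Then for every $z\in[x,y]\setminus X$ and $p\in\near(z)$,
\[\ip{z-p}{x-z}=\ip{z-p}{x-p}-\rho(z)^2<0,\]
so a small move from $z$ towards $x$ strictly decreases $\rho$. Take $w\in[x,y]\setminus X$, and let $z$ be the last point from $y$ to $w$ with $\rho(z)=\rho(w)/2$. Just after $z$ we have $\rho<\rho(w)/2$. The value $\rho(w)/2$ is therefore taken again before $w$, a contradiction.
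\end{proof}

\begin{lemma}\label{local}
Each $x\in X$ sees all points of $X$ that are sufficiently close to it.
\end{lemma}
\begin{proof}
Suppose that $x$ lies in blind half-spaces with bases arbitrarily close to $x$. Choose such half-spaces $H_1,\dots,H_{m+1}$ successively, with the base of $H_j$ in the neighborhood $H_1\cap\dots\cap H_{j-1}$ of $x$. No two of the bases see each other, which is impossible. So, for some $\delta>0$, every blind half-space containing $x$ has its base farther than $2\delta$ from $x$. If $y\in X$ and $|y-x|\le\delta$, then the nearest points to any $z\in[x,y]$ lie within $2\delta$ of $x$. By Lemma \ref{blind}, $[x,y]\subset X$.
\end{proof}

We now prove the theorem. By Lemma \ref{local}, $X$ is locally contractible. A compact locally contractible subset of $\R^d$ is a retract of an open neighborhood $V$ (Hatcher [2002], Theorem A.7). We shall find a set between $X$ and $V$ that is built from few cells.

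\medskip\noindent\underline{Step 1}: \emph{A $C^1$ function with few critical points.} Let $R=\max_{p\in X}|p|$ and
\[g(z)=\max_{p\in X}\bigl(\ip pz-\tfrac12|p|^2\bigr)=\tfrac12|z|^2-\tfrac12\rho(z)^2.\]
This function is convex and $R$-Lipschitz, with subdifferential $\partial g(z)=\conv\near(z)$. For $0<t<1$ let $g_t(x)=\min_z\bigl(g(z)+|x-z|^2/(2t)\bigr)$ be its Moreau envelope. We use its standard properties: $g_t$ has a Lipschitz gradient, $0\le g-g_t\le tR^2/2$, and $u=\nabla g_t(x)$ satisfies $u\in\partial g(x-tu)$. For $e\in\R^d$ put
\[F(x)=\tfrac12|x|^2-g_t(x)-\ip ex=\tfrac12\rho(x)^2+(g-g_t)(x)-\ip ex.\]
Then $F\le tR^2/2+|e|R$ on $X$, and $F\ge\frac12\rho^2-|e|(R+\rho)$ everywhere. So $F\to\infty$ at infinity, and for all small $t$ and $|e|$,
\begin{equation}\label{gap}
\max_XF<\inf_{\R^d\setminus V}F.
\end{equation}
Let $x$ be a critical point of $F$, so that $u=x-e$. The point $z=x-tu=(1-t)x+te$ determines $x$. It satisfies
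\[z+\nabla\varphi(z)=\frac{z-e}{1-t}=u\in\conv\near(z),\quad\text{where}\quad\varphi(z)=\frac{t|z|^2/2-\ip ez}{1-t}.\]
By Lemma \ref{crit}, $F$ has fewer than $(2m)^{2(d+1)^2}$ critical points.

\medskip\noindent\underline{Step 2}: \emph{Passing to a Morse function.} The map $x\mapsto x-\nabla g_t(x)$ is Lipschitz. By Rademacher's theorem and the area formula, the points at which it has no derivative, or a singular derivative, are mapped to a null set. Choose $e$ outside this set. At each critical point $x_0$, the gradient $\nabla F$ now has an invertible derivative $A$, which is symmetric since it is a second derivative. With $Q(x)=F(x_0)+\frac12\ip{A(x-x_0)}{x-x_0}$ we have
\[F-Q=o(|x-x_0|^2),\qquad\nabla(F-Q)=o(|x-x_0|).\]
Let $\chi$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Replace $F$ by $F+\chi((x-x_0)/\delta)(Q-F)$. For $|x-x_0|\le2\delta$ the new gradient is $A(x-x_0)+o(1)|x-x_0|$ as $\delta\to0$. So for small $\delta$ no critical point is added, and the function equals $Q$ near $x_0$. Do this at each critical point. Then approximate the result by a smooth function in the fine $C^1$ topology, leaving it unchanged near the critical points. We obtain a Morse function $G$ with the same critical points as $F$, uniformly as close to $F$ as we wish.

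\medskip\noindent\underline{Step 3}: \emph{Conclusion.} By \eqref{gap}, $G$ has a regular value $s$ with $X\subset\{G\le s\}\subset V$. The sublevel sets of $G$ are compact. Hence $\{G\le s\}$ has the homotopy type of a CW complex with one cell for each critical point in it (Milnor [1963], \S3). Since $X$ is a retract of $\{G\le s\}$, the sum of its Betti numbers is at most the number of cells. By Alexander duality, the number of holes is the $(d-1)$-st Betti number. Example 1 gives the last assertion of the theorem. \qed

\medskip\noindent\underline{\textbf{Example 1}}: Intersect the union of $m$ hyperplanes in general position with a large ball. This set has $\alpha\le m$ and $\binom{m-1}d$ holes.

\medskip\noindent\underline{\textbf{Example 2}} (Matou\v{s}ek and Valtr [1999]): Remove from a disc the vertices of a concentric regular polygon close to its boundary. Then $\alpha\le3$, while the number of holes is arbitrary. So Theorem A fails for sets that are not closed.

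\section{Proof of Theorem B}
We count cells through the faces of the grid, in the manner of Vitushkin (see Yomdin and Comte [2004]). Put $M=(2m)^{2d+6}$. We may assume $N\ge M$, since otherwise the bound is trivial.

In each mixed cell choose a mixed face $\Phi$ of least dimension $k$. A vertex is not mixed, so $k\ge1$. We bound the number of chosen $k$-faces in a given $k$-flat $L$.

\medskip\noindent\underline{If $k=1$}: The set $X\cap L$ consists of at most $m$ closed intervals, and $\Phi$ contains an endpoint of one of them. So there are at most $4m\le M$ such faces.

\medskip\noindent\underline{If $k\ge2$}: No facet of $\Phi$ is mixed, and any two non-opposite facets meet. So the relative boundary of $\Phi$ either lies in $X$ or misses $X$. In the first case the relative interior of $\Phi$ contains a hole of $X\cap L$ in $L$. In the second it contains a component of $X\cap L$, and there are at most $m$ components. By Theorem A, the number of such faces is at most $(2m)^{2(k+1)^2}+m\le2M^k$. Here we used $(k+1)^2\le k(d+3)$.

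\medskip
The $k$-faces of the grid lie in at most $CN^{j-k}$ flats, and each face belongs to at most $2^j$ cells. The number of mixed cells is thus at most
\[C\sum_{k=1}^jN^{j-k}M^k\le CMN^{j-1}.\]
This proves Theorem B. \qed

\section{Proof of Theorem C}
We show that a random simplex with vertices in $X$ often has a substantial part in $X$. (Balko, Jel\'inek, Valtr and Walczak [2017] find large convex subsets under a different hypothesis, that many simplices lie entirely in $X$.)

\begin{lemma}\label{turan}
Two independent random points of $X$ with the same distribution see each other with probability at least $1/m$.
\end{lemma}
\begin{proof}
Seeing is a closed condition, so the probability is defined. Among $s$ independent samples, any $m+1$ include a pair that see each other. By Tur\'an's theorem there are at least $s^2/(2m)-s/2$ such pairs. Take expectations and let $s\to\infty$.
\end{proof}

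\begin{lemma}\label{comb}
Let $n$ be a power of $2$. Choose $x_1,\dots,x_n$ according to $\mu$, and $(t_1,\dots,t_n)$ uniformly from the simplex $\{t_i\ge0,\ \sum t_i=1\}$, all independently. Then $w_n=\sum t_ix_i$ lies in $X$ with probability at least $m^{1-n}$.
\end{lemma}
\begin{proof}
This is clear for $n=1$. Uniform weights are obtained by normalizing independent exponential variables. Normalizing the two halves separately, we see that $w_{2n}$ lies on the segment between two independent copies of $w_n$. Both copies lie in $X$ with probability at least $m^{2-2n}$. Given this, they see each other with probability at least $1/m$, by Lemma \ref{turan}.
\end{proof}

Fix a power of two $n$ with $d+2\le n\le2d+2$, and put $\theta=m^{-(2d+1)}\le m^{1-n}$. Call $(x_1,\dots,x_n)$ \emph{good} if, given this tuple, $w_n\in X$ with probability at least $\theta/2$. By Lemma \ref{comb}, the tuple is good with probability at least $\theta/2$.

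For affinely independent points $y_0,\dots,y_j$ define
\[\Pi(y_0,\dots,y_j)=\Bigl\{y_0+\sum_{l=1}^js_l(y_l-y_0):|s_l|\le1\Bigr\}.\]
Take a good tuple, and let $j$ be the dimension of its affine hull. Choose a set $J$ of $j+1$ indices such that $x_J=(x_i)_{i\in J}$ spans a simplex $\Delta$ of largest $j$-volume. By Cramer's rule, $\Pi=\Pi(x_J)$ contains all of $x_1,\dots,x_n$, and hence $w_n$. Also $\vol_j\Pi=2^jj!\vol_j\Delta$.

Put $\sigma=\sum_{i\in J}t_i$. Given the weights outside $J$, the point $w_n$ is uniform in a translate of $\sigma\Delta$ inside $\aff\Delta$. The density of $\sigma$ is proportional to $s^j(1-s)^{n-j-2}$, which gives $\mathbb E\sigma^{-j}=\binom{n-1}j$. Consequently
\[\frac\theta2\le\binom{n-1}j\frac{\vol_j(X\cap\Pi)}{\vol_j\Delta},\]
and therefore
\begin{equation}\label{dense}
\vol_j(X\cap\Pi)\ge c\theta\vol_j\Pi.
\end{equation}

There are fewer than $2^n$ possible sets $J$. So for one of them the following event has probability at least $\theta/2^{n+1}$: the points $x_J$ are affinely independent, and $\Pi(x_J)$ satisfies \eqref{dense} and contains $x_1,\dots,x_n$. Fix a value of $x_J$ for which the conditional probability is at least as large. Since $|J|\le d+1<n$, some $x_i$ is independent of $x_J$. It follows that $\mu(\Pi(x_J))\ge\theta/2^{n+1}$. \qed

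\section{Proof of Theorem D}
Sets whose convex subsets cannot contain all branches at a node of a tree were used by Geschke and Kojman [2002] in the study of uncountable convexity numbers. We take a finite set of this kind, and show that $\beta$ grows only linearly with its depth.

\medskip\noindent\underline{\textbf{Example 3}}: Identify $\R^3$ with $\mathbb C\times\R$, and let $\Omega=\{(u,t):|u|^2\le t\le9\}$. For an open disc $D=D(o,r)$ put
\[\widehat D=\{(u,t)\in\Omega:|u-o|^2+t-|u|^2<r^2\}.\]
The function on the left is affine, so $\widehat D$ is the intersection of $\Omega$ with an open half-space. In the coordinates $(u,\sqrt{t-|u|^2})$ the inequality describes the ball with equator $D$. Hence $D\mapsto\widehat D$ preserves inclusion and disjointness.

Let $\zeta=e^{2\pi i/3}$. For words $v$ over $\{0,1,2\}$ define $s_v=100^{-|v|}$, $o_\emptyset=0$, $o_{vk}=o_v+s_v\zeta^k$, and
\[E_v=D(o_v,3s_v),\qquad D_{v,k}=D(o_{vk},1.6\,s_v).\]
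Since $1.63<\sqrt3$, we have
\begin{equation}\label{nest}
E_{vk}\subset D_{v,k}\subset E_v,\qquad \cl E_{vk}\cap\cl D_{v,l}=\emptyset\quad(k\ne l).
\end{equation}
Put $W_v=\widehat D_{v,0}\cap\widehat D_{v,1}\cap\widehat D_{v,2}$ and $Y=\Omega\setminus\bigcup_{|v|<n}W_v$. This set is compact.

\medskip
$\beta(Y)\le3n$: For $x\in Y$ let $v(x)$ be the longest word $v$ with $|v|<n$ and $x\in\widehat E_v$, or the empty word if there is none. Give $x$ a color $(|v(x)|,k)$ with $x\notin\widehat D_{v(x),k}$. Suppose that $x,y\in Y$ and $[x,y]$ meets $W_v$. Then each $\widehat D_{v,k}$ contains $x$ or $y$, and neither point lies in all three. So one of the points, say $x$, lies in two of them, and $y$ lies in the third. By \eqref{nest}, $v(x)=v$, and $v(y)$ begins with $v$. If the colors were equal, then $v(y)=v$, and some $\widehat D_{v,k}$ would contain neither point. So the colors differ.

\medskip
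$\gamma(Y)\ge(3/2)^n$: By \eqref{nest}, the $3^n$ points $x_w=(o_w,|o_w|^2)$ with $|w|=n$ belong to $Y$. Take three of them whose words begin with $v0$, $v1$ and $v2$. At their centroid, the affine function defining $\widehat D_{v,k}$ is at most
\[\tfrac13(0.03^2+2\cdot1.77^2)s_v^2<(1.6\,s_v)^2\qquad(k=0,1,2).\]
So the centroid lies in $W_v$. The words of the points $x_w$ in a convex subset of $Y$ thus form a tree in which each node has at most two children, and there are at most $2^n$ of them. \qed

\medskip
Each $x_w$ lies in the closure of the interior of $Y$. If $k$ convex subsets could cover $Y$ up to an arbitrarily small volume, then by Blaschke's selection theorem $k$ closed convex subsets would cover that closure. So for $d=3$ the bound in Main Theorem 1(ii) cannot be replaced by a polynomial in $m$ alone.

\section{Proof of Main Theorem 1}
Let $\eta$ be as in Theorem C. Call a $j$-parallelotope $\Pi$ \emph{dense} if $\vol_j(X\cap\Pi)\ge\eta\vol_j\Pi$.

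\medskip\noindent\underline{Step 1}: \emph{Every finite set $P\subset X$ is covered by $k\le Cm^{2d+2}$ dense parallelotopes.} For each subset of $P$ that is cut out by a dense parallelotope, select one such parallelotope. By Theorem C and the minimax theorem, there is a probability distribution on the selected parallelotopes under which each point of $P$ is covered with probability at least $\eta$.

The theorem of Haussler and Welzl [1987] says that, in a set system of VC-dimension $h$ with a probability measure, $O(h\eta^{-1}\log(2h/\eta))$ elements suffice to meet all sets of measure at least $\eta$. Apply it to the sets $\{\Pi:x\in\Pi\}$, $x\in P$. A parallelotope is an intersection of $2d$ closed half-spaces, so this system has VC-dimension at most $C$. We obtain a cover of size at most $C\eta^{-1}\log(2/\eta)\le Cm^{2d+2}$.

\medskip\noindent\underline{Step 2}: \emph{A box inside each dense parallelotope.} Divide a dense $\Pi$ into $N^j$ cells, where $N=\lceil Cm^{4d+7}\rceil$. If $j\ge1$ and $C$ is large, then by Theorem B the mixed cells occupy less than an $\eta$-fraction of $\Pi$. Hence some cell $B$ lies in $X$. If $j=0$, take $B=\Pi$. With $\lambda=2N$, the set $\lambda B$ contains $\Pi$ and is a translate of $2\Pi$. Thus
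\begin{equation}\label{volbox}
\vol(\lambda B)\le2^d\eta^{-1}\vol X,
\end{equation}
the left side being zero if $j<d$.

\medskip\noindent\underline{Step 3}: \emph{Proof of (i).} Take finite sets $P_1\subset P_2\subset\cdots$ whose union is dense in $X$. For each of them we have $k$ boxes in $X$, possibly repeated, that satisfy \eqref{volbox} and whose $\lambda$-dilates cover it. The affine maps defining the boxes form a bounded set, so they converge along a subsequence. The limit boxes $B_1,\dots,B_k$ lie in $X$ and satisfy \eqref{volbox}. The closed set $\bigcup\lambda B_i$ contains every $P_s$, and hence contains $X$.

\medskip\noindent\underline{Step 4}: \emph{Proof of (ii).} Divide each full-dimensional $\lambda B_i$ into $L^d$ cells, and keep the cells that lie in $X$. Up to a null set, the rest of $X$ is covered by mixed cells. By Theorem B and \eqref{volbox}, their total volume is at most
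\[k\cdot\frac{Cm^{2d+6}}L\cdot\frac{2^d\vol X}\eta\le\frac{Cm^{6d+9}}L\vol X.\]
Take $L=\lceil Cm^{6d+9}/\eps\rceil$. The number of cells is at most $kL^d\le Cm^{6d^2+11d+2}\eps^{-d}$, which is within the stated bound. \qed

\section{Proof of Main Theorem 2}
\begin{lemma}\label{drop}
If $H$ is a blind half-space of $X$, then $\alpha(\cl(X\cap H))\le m-1$.
\end{lemma}
\begin{proof}
Suppose that $Z=\cl(X\cap H)$ contains $m$ points no two of which see each other via $Z$. Since $Z$ is closed, this remains true after moving the points slightly into $X\cap H$. The segments between them now lie in $H$ and leave $Z$, so they leave $X$. Adding the base of $H$ gives $m+1$ points of $X$ no two of which see each other, a contradiction.
\end{proof}

For a compact convex set $K$ put $K^\eps=\{x+\eps(y-z):x,y,z\in K\}$. If the centroid of $K$ is the origin, then $-K\subset dK$, and so $K^\eps\subset(1+(d+1)\eps)K$. It therefore suffices to bound the least number $f(m)$ such that every compact $X$ with $\alpha(X)\le m$ is covered by at most $f(m)$ sets $K^\eps$ with $K\subset X$. Here $f(0)=0$. We prove that
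\begin{equation}\label{rec}
f(m)\le2d(d+1)f(m-1)+C\eps^{-d},
\end{equation}
which gives the theorem. The argument is related to the quantitative Helly theorem of B\'ar\'any, Katchalski and Pach [1982].

Let $T$ be a compact convex set that misses $\ker X$. By Lemma \ref{blind} it is covered by blind half-spaces $H$. By Helly's theorem, applied to the sets $T\setminus H$, it is covered by $d+1$ of them. By Lemma \ref{drop}, the part $X\cap T$ then needs at most $(d+1)f(m-1)$ sets $K^\eps$.

\medskip\noindent\underline{Case 1}: $\ker X=\emptyset$. Take $T=\conv X$.

\medskip\noindent\underline{Case 2}: $\dim\ker X=d$. The problem is affinely invariant. By John's theorem we may assume $U\subset\ker X\subset dU$, where $U$ is the closed unit ball. The $2d$ sets $T=\conv X\cap\{\pm x_i\ge2d\}$ miss the kernel, and account for the first term of \eqref{rec}. The rest of $X$ lies in $[-2d,2d]^d$. Split it into at most $C\eps^{-d}$ nonempty parts of diameter at most $\eps$. If $y$ belongs to a part, then $K=\conv(U\cup\{y\})$ lies in $X$, and $K^\eps$ contains the part.

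\medskip\noindent\underline{Case 3}: $0\le\dim\ker X<d$. Let $X_\delta$ be the closed $\delta$-neighborhood of $X$. If $x$ sees $y$ via $X$, then every point within $\delta$ of $x$ sees every point within $\delta$ of $y$ via $X_\delta$. So $\alpha(X_\delta)\le m$, and $\ker X_\delta$ contains a ball. Apply Case 2 to $X_\delta$ and let $\delta\to0$. By Blaschke's selection theorem, the convex sets converge along a subsequence to convex sets $K_i\subset X$. The map $K\mapsto K^\eps$ is continuous, so the sets $K_i^\eps$ cover $X$. \qed

\medskip
For $d\ge4$ the number of sets must depend on $\eps$. Otherwise, letting $\eps\to0$ would bound $\gamma$ in terms of $\alpha$.

\section{Proof of Main Theorem 3}
We follow the scheme of Alon and Kleitman [1992], which needs a fractional Helly theorem and weak nets.

\begin{lemma}\label{fh}
Let $X_1,\dots,X_n$, $n\ge d+1$, be nonempty compact sets in $\R^d$ with $\alpha\le m$, repetitions allowed. If at least a $\kappa$-fraction of the $(d+1)$-tuples have a common point, then some point lies in at least $b\kappa n$ of the sets, where $b=b(m,d)>0$.
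\end{lemma}
\begin{proof}
Let $\rho_i$ and $\near_i$ refer to $X_i$. By Ramsey's theorem there is $R=R(m,d)$ with the following property. If $|J|\le d+1$, then among any $R$ elements of $\prod_{i\in J}X_i$ there are two, $(a_i)$ and $(a_i')$, such that $a_i$ sees $a_i'$ via $X_i$ for every $i\in J$.

A $(J,\delta)$-\emph{configuration}, where $\delta>0$ and $|J|\le d+1$, consists of a point $z$ and points $a_i\in\near_i(z)$ with $|z-a_i|=\delta$ for $i\in J$. It is \emph{singular} if $0$ is a convex combination of the vectors $z-a_i$. It is \emph{regular} if $-z$ is a nonnegative combination of them.

Among any $R$ configurations with the same $J$, Lemma \ref{ineq} gives two for which
\begin{equation}\label{two}
\ip{z-a_i}{z'-z}\le\tfrac12(\delta'^2-\delta^2)\qquad(i\in J),
\end{equation}
and likewise with the roles exchanged. If the first is singular and $\delta>\delta'$, then \eqref{two} gives $0<0$. So singular configurations exist for only finitely many values of $\delta$. If both are regular and $\delta=\delta'$, then $\ip z{z'-z}\ge0$ and $\ip{z'}{z-z'}\ge0$, whence $z=z'$. So for fixed $J$ and $\delta$, fewer than $R$ points $z$ occur in regular configurations.

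Fix $\delta>0$ that admits no singular configuration. By compactness, we can take it so small that any subfamily whose closed $\delta$-neighborhoods intersect has a common point itself.

Let $I$ be an intersecting $(d+1)$-tuple of indices. Let $z$ be a point of least norm in $\{x:\rho_i(x)\le\delta\text{ for }i\in I\}$, and choose $a_i\in\near_i(z)$. Then $z$ also minimizes $|x|^2$ on the intersection of the balls $|x-a_i|\le\delta$. By the Fritz John conditions,
\[\tau z+\sum_{i\in I}\tau_i(z-a_i)=0\]
with nonnegative coefficients, not all zero, where $\tau_i=0$ unless $|z-a_i|=\delta$. Since there is no singular configuration, $\tau>0$. By Carath\'eodory's theorem for cones, $z$ occurs in a regular $(J,\delta)$-configuration with $J\subset I$ and $|J|\le d$.

Assign to $I$ the pair $(I',z)$, where $J\subset I'\subset I$ and $|I'|=d$. There are at most $2^dR\binom nd$ such pairs. So one of them is assigned to at least
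\[\frac{\kappa\binom n{d+1}}{2^dR\binom nd}\ge\frac{\kappa n}{(d+1)^22^dR}\]
tuples. Its point $z$ lies within $\delta$ of that many sets. By the choice of $\delta$, these sets have a common point.
\end{proof}

\begin{lemma}\label{net}
For every finite nonempty multiset $P\subset\R^d$ there is a set of at most $w(\eps,m,d)$ points that meets every compact $X$ with $\alpha(X)\le m$ and $|X\cap P|\ge\eps|P|$.
\end{lemma}
\begin{proof}
Put $\xi=1/(2d+2)$. For a multiset $Q$, let $Z(Q)$ be the convex set obtained by deleting from $\R^d$ all open half-spaces that contain fewer than $\xi|Q|$ points of $Q$.

For each $X$ as in the statement there is $Q\subset X\cap P$ with $|Q|\ge\xi^m|X\cap P|$ and $Z(Q)\subset X$. Indeed, if every blind half-space contains less than a $\xi$-fraction of $X\cap P$, then $Q=X\cap P$ will do, by Lemma \ref{blind}. Otherwise some blind half-space $H$ contains at least this fraction, and we repeat the argument with $\cl(X\cap H)$. By Lemma \ref{drop} this happens fewer than $m$ times.

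By the Vapnik--Chervonenkis theorem there is $t=t(d)$ such that, for every $Q$, at least half of the ordered $t$-tuples from $Q$ (with repetitions) reproduce the proportion of $Q$ in every open half-space up to an error $\xi$. An open half-space containing a centerpoint of such a tuple contains at least a $2\xi$-fraction of the tuple, and so at least a $\xi$-fraction of $Q$. Thus the centerpoint lies in $Z(Q)$.

Form a multiset $P^*$ by choosing one centerpoint for each ordered $t$-tuple from $P$. Each $X$ as in the statement has a convex subset $Z(Q)$ that contains at least $\eps'|P^*|$ points of $P^*$, where $\eps'=(\eps\xi^m)^t/2$. By the weak net theorem of Alon, B\'ar\'any, F\"uredi and Kleitman [1992], all convex sets containing that many points of $P^*$ can be pierced by a number of points depending only on $\eps'$ and $d$.
\end{proof}

We now prove the theorem. Intersecting with a large ball, we may assume that the members of $\mathcal F$ are compact. Put $r=d(p-1)+1$. Any list of $r$ members contains $p$ distinct members or $d+1$ copies of one member. In both cases some $d+1$ entries have a common point. So in any list of at least $r$ members, at least a $\kappa$-fraction of the $(d+1)$-tuples intersect, where $\kappa=1/\binom r{d+1}$.

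By Lemma \ref{fh}, for every rational probability distribution on $\mathcal F$, some point is covered with probability at least $b\kappa$. There are only finitely many intersection patterns, so linear programming duality gives a finite multiset $P$ with $|X\cap P|\ge b\kappa|P|$ for all $X\in\mathcal F$. By Lemma \ref{net}, $w(b\kappa,m,d)$ points pierce $\mathcal F$. \qed

\section*{References}
\begingroup\small\parindent=0pt\parskip=4pt
Alon, N., I. B\'ar\'any, Z. F\"uredi and D.J. Kleitman (1992), ``Point selections and weak $\eps$-nets for convex hulls'', Combin. Probab. Comput., Vol. 1, 189--200.

Alon, N. and G. Kalai (1995), ``Bounding the piercing number'', Discrete Comput. Geom., Vol. 13, 245--256.

Alon, N. and D.J. Kleitman (1992), ``Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem'', Adv. Math., Vol. 96, 103--112.

Alon, N., J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c and M. Sharir (2005), ``Crossing patterns of semi-algebraic sets'', J. Combin. Theory Ser. A, Vol. 111, 310--326.

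Balko, M., V. Jel\'inek, P. Valtr and B. Walczak (2017), ``On the Beer index of convexity and its variants'', Discrete Comput. Geom., Vol. 57, 179--214.

B\'ar\'any, I., M. Katchalski and J. Pach (1982), ``Quantitative Helly-type theorems'', Proc. Amer. Math. Soc., Vol. 86, 109--114.

Breen, M. (1974), ``Decomposition theorems for 3-convex subsets of the plane'', Pacific J. Math., Vol. 53, 43--57.

Breen, M. (1978), ``A bound for decompositions of $m$-convex sets whose LNC points lie in a hyperplane'', Proc. Amer. Math. Soc., Vol. 72, 159--162.

Breen, M. and D.C. Kay (1976), ``General decomposition theorems for $m$-convex sets in the plane'', Israel J. Math., Vol. 24, 217--233.

Buchman, E.O. (1970), ``Property $P_3$ and the union of two convex sets'', Proc. Amer. Math. Soc., Vol. 25, 642--645.

Cibulka, J., M. Korbel\'a\v{r}, J. Kyn\v{c}l, V. M\'esz\'aros, R. Stola\v{r} and P. Valtr (2017), ``On three measures of non-convexity'', Israel J. Math., Vol. 218, 331--369.

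Geschke, S. and M. Kojman (2002), ``Convexity numbers of closed sets in $\R^n$'', Proc. Amer. Math. Soc., Vol. 130, 2871--2881.

Hatcher, A. (2002), \emph{Algebraic Topology}, Cambridge University Press.

Haussler, D. and E. Welzl (1987), ``$\eps$-nets and simplex range queries'', Discrete Comput. Geom., Vol. 2, 127--151.

Kay, D.C. and M.D. Guay (1970), ``Convexity and a certain property $P_m$'', Israel J. Math., Vol. 8, 39--52.

Kojman, M., M.A. Perles and S. Shelah (1990), ``Sets in a Euclidean space which are not a countable union of convex subsets'', Israel J. Math., Vol. 70, 313--342.

Lehec, J. (2009), ``On the Yao--Yao partition theorem'', Arch. Math., Vol. 92, 366--376; arXiv:1011.2123.

Matou\v{s}ek, J. (2002), \emph{Lectures on Discrete Geometry}, Springer.

Matou\v{s}ek, J. and P. Valtr (1999), ``On visibility and covering by convex sets'', Israel J. Math., Vol. 113, 341--379.

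Milnor, J. (1963), \emph{Morse Theory}, Princeton University Press.

Nitzan, N. (2009), ``Non-Convexity'', arXiv:0901.4139. See also N. Nitzan and M.A. Perles, Discrete Comput. Geom., Vol. 49 (2013), 454--477.

Perles, M.A. and S. Shelah (1990), ``A closed $(n+1)$-convex set in $\R^2$ is a union of $n^6$ convex sets'', Israel J. Math., Vol. 70, 305--312.

Valentine, F.A. (1957), ``A three point convexity property'', Pacific J. Math., Vol. 7, 1227--1235.

Yao, A.C. and F.F. Yao (1985), ``A general approach to $d$-dimensional geometric queries'', Proc. 17th ACM Symposium on Theory of Computing, 163--168.

Yomdin, Y. and G. Comte (2004), \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math., Vol. 1834, Springer.
\par\endgroup
\end{document}
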